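\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}{Remark}[section]

\DeclareMathOperator{\aut}{Aut}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}

\begin{document}

\title[Three shortest paths]{A short proof of the classification of Riemann surfaces of genus $p-1$ with an automorphism of prime order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Urz\'ua classified the compact Riemann surfaces of genus $p-1$ with an automorphism of odd prime order $p$ by two invariants: a canonical
tiling of the hyperbolic plane and a set of pairs of residues modulo $p$. We give a short self-contained proof of his theorem. The tiling is
obtained by cutting a quotient sphere along three shortest paths, and its uniqueness follows from the triangle inequality.
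\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The following notation is used throughout.\\
$p$ a prime number, odd from section \ref{s2} on\\
$S$ a compact Riemann surface, $g$ its genus\\
$\aut(S)$ the group of analytic automorphisms of $S$\\
$\Delta$ the unit disk with the hyperbolic metric\\
$|PQ|$ the length of the hyperbolic segment $PQ$\\
``isometry'' always means orientation preserving isometry\\

Suppose that $g\geq2$ and that $T\in\aut(S)$ has prime order $p>g$. Then $S/\langle T\rangle\simeq\P^1$, and one of the following holds
(\cite{F-K}, chapter V):
\begin{itemize}
\item[1)] $p=2g+1$ and $T$ has three fixed points.
\item[2)] $p=g+1$ and $T$ has four fixed points.
\end{itemize}

For a given $p$ there are finitely many surfaces of the first kind. Those of the second kind form a one dimensional family $\gimel_p$. The main
theorem of Urz\'ua's paper \cite[Thm.~6.2]{U} says that two members of $\gimel_p$ are isomorphic exactly when they have the same canonical
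tiling $\Delta(\alpha,\beta,\gamma)$ and the same set $\Lambda^p_{(i,j)}$. Its proof has three ingredients. The first is the theorem of
Gonz\'alez-Diez \cite{G} that subgroups of order $p$ with quotient $\P^1$ are conjugate, of which Gromadzki \cite{Gr} later gave a shorter
proof. The second is the existence and uniqueness of the canonical tiling, which is sketched in \cite{U}. There one starts from some tiling and
exchanges diagonals repeatedly, using the law of sines and discreteness to see that the process ends; uniqueness is reduced to the claim, left
to the reader, that the final edges realize certain minimal distances. The third is the list of the edge identifications of twelve fundamental
polygons. Later work on $\gimel_p$, such as \cite{L-H} and \cite{R-R}, treats the uniqueness of $\langle T\rangle$ and the classification by
automorphism groups. We know of no other proof of the classification by tilings.

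Here we prove that theorem in full, assuming only textbook facts. The point is to pass to the quotient of $S/\langle T\rangle$ by the Klein four
group and to cut it along three shortest paths. What remains is the canonical triangle itself. No initial tiling, iteration or trigonometry is
needed, and uniqueness becomes the single line (\ref{e3}). The conjugacy theorem is replaced by a few lines, and the twelve polygons by the even
permutations of four numbers.

The tools are known ones. The use of Sylow's theorem in Prop.~\ref{p1} is standard in this subject. The Klein four group gives the inclusion of
signature $(0;p,p,p,p)$ in $(0;2,2,2,p)$ from Singerman's list \cite{S}. Cutting along shortest paths from one point is Alexandrov's star
unfolding of convex polyhedra (see \cite{A-O}). The idea that minimal distances should give uniqueness is Urz\'ua's. The closest result to
Prop.~\ref{p3} outside \cite{U} is its analogue for spherical tori with one cone point, due to Eremenko, Mondello and Panov
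\cite[Thm.~B]{E-M-P}. We borrow their word ``balanced''. Their proof goes through an analysis of Voronoi graphs, which we do not need.

Section \ref{s2} reduces the problem to the quotient sphere, section \ref{s3} constructs the canonical tiling, and section \ref{s4} states and
proves the theorem. In section \ref{s5} we recover the number of surfaces with a given tiling.

\section{the framework: a sphere with four weights}\label{s2}

Let $S\in\gimel_p$, let $T$ be as in case 2), and put $X=S/\langle T\rangle$. The hyperbolic metric of $S$ descends to $X$, and the four branch
points become cone points of angle $\frac{2\pi}{p}$. A small counterclockwise loop around a cone point $Q$ has monodromy $T^{m_Q}$, and we call
$m_Q\in\Z/p\Z$ the \emph{weight} of $Q$. The four weights are nonzero and their sum is zero. Replacing $T$ by another generator of
$\langle T\rangle$ multiplies all of them by the same constant.

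Let $S',T',X'$ be a second such triple. Every isometry $X\to X'$ is analytic and matches the cone points. Conversely, let $h:X\to X'$ be an
analytic isomorphism matching the cone points. Covering theory gives two facts.
\begin{itemize}
\item[(a)] $h$ is an isometry. Indeed, $\Delta\to S\to X$ is the universal covering branched with order $p$ over the four points, and likewise
for $X'$, so $h$ lifts to an automorphism of $\Delta$.
\item[(b)] If $h$ preserves the ratios of the weights, then it lifts to an isomorphism $S\to S'$. Indeed, it then matches the kernels of the two
monodromy homomorphisms.
\end{itemize}

\begin{prop}\label{p1}
$S\simeq S'$ if and only if there is an isometry $X\to X'$ which preserves the ratios of the weights.
\end{prop}

\begin{proof}
One direction is (b). For the other, we claim that $\langle T\rangle$ is a Sylow subgroup of the finite group $\aut(S)$. If not, it lies in a
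group of order $p^2$, necessarily abelian. This group induces on $X$ a M\"obius transformation of order $p$ which permutes the cone points and
preserves their weights. It cannot fix four points, so $p=3$ and it permutes three of them cyclically. These three have equal weights, whose sum
is zero modulo $3$. Then the fourth weight is zero, a contradiction.

By Sylow's theorem, an isomorphism $S\to S'$ can therefore be composed with an automorphism so that it conjugates $\langle T\rangle$ to
$\langle T'\rangle$. It then descends to the required isometry.
\end{proof}

\section{the canonical tiling}\label{s3}

We recall the tilings of \cite{U}. Let $\alpha,\beta,\gamma>0$ have sum $\frac{2\pi}{p}$, and let $ABC$ be the hyperbolic triangle with these
angles, in counterclockwise order. It is unique up to isometry. Attach to each side the image of $ABC$ under the half-turn about the midpoint of
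that side. This gives a hexagon $\mathrm{H}(\alpha,\beta,\gamma)$. Now glue together the two sides of the hexagon which meet at $A$, and do the
same at $B$ and at $C$. The other three vertices become one point $D$, and we get the surface of a tetrahedron with faces
\begin{equation}\label{e1}
ABC,\qquad BAD,\qquad CDA,\qquad DCB.
\end{equation}
Each face is counterclockwise and has angles $\alpha,\beta,\gamma$ in the order written.

A \emph{tiling} of $X$ is a triangulation which comes from an isometry of such a tetrahedron onto $X$. Its lift to $\Delta$ is the tiling
denoted by $\Delta(\alpha,\beta,\gamma)$ in \cite{U}. We call it \emph{balanced} if $\alpha,\beta,\gamma\leq\frac{\pi}{p}$.

This condition can be read on the medians. If $M$ is the midpoint of $BC$, then
\begin{equation}\label{e2}
|AM|-|BM|\quad\text{and}\quad\frac{\pi}{p}-\alpha\quad\text{have the same sign ($+$, $0$ or $-$).}
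\end{equation}
Indeed, in a triangle the larger side faces the larger angle. So $|AM|-|BM|=|AM|-|CM|$ has the sign of both $\beta-\angle BAM$ and
$\gamma-\angle CAM$, and hence of their sum $\beta+\gamma-\alpha=2(\frac{\pi}{p}-\alpha)$.

A double transposition of four points of $\P^1$ preserves their cross-ratio, so it is induced by a unique M\"obius transformation. For the cone
points of $X$ this gives a Klein four group $V=\{1,v_1,v_2,v_3\}$, which acts by isometries by (a). Each $v_n$ has two fixed points. They are not
cone points, and no other involution of $V$ fixes them, because point stabilizers are cyclic. Hence
$$Y=X/V$$
is a sphere with one cone point $O$ of angle $\frac{2\pi}{p}$ and three cone points $M_1,M_2,M_3$ of angle $\pi$, where $M_n$ is the image of the
fixed points of $v_n$. A \emph{tripod} is a union of three simple geodesic arcs, its \emph{legs}, which join $O$ to $M_1,M_2,M_3$ and meet one
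another only at $O$.

\begin{prop}\label{p2}
Tripods in $Y$ correspond bijectively to tilings of $X$, by taking preimages. Cutting $Y$ along a tripod gives a face of the tiling, with $O$ at
the vertices and the $M_n$ at the midpoints of the sides.
\end{prop}

\begin{proof}
The complement of a tripod is an open disk without cone points, so it lifts homeomorphically to $\Delta$. The boundary of the lift runs twice
along each leg, and the two copies meet at $M_n$ with angle $\pi$. So the lift is bounded by three geodesic segments. It is a triangle, and its
angle sum is the cone angle $\frac{2\pi}{p}$ at $O$. If $t$ is its image in $X$, then $X$ consists of the four triangles $vt$, $v\in V$, with
$vt$ attached to $v_nvt$ along the $n$-th side by a half-turn. This is the tetrahedron (\ref{e1}).

Conversely, (\ref{e1}) shows that the double transpositions of $A,B,C,D$ are induced by isometries preserving a given tiling. These must be the
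$v_n$. They permute the faces simply transitively, and each edge is reversed by one of them. So $Y$ is one face with each side folded at its
midpoint, and the edges project to a tripod.
\end{proof}

\begin{prop}\label{p3}
$X$ has a balanced tiling. If all its angles are less than $\frac{\pi}{p}$, it is the only one. If its face $ABC$ has angles
$\frac{\pi}{p},\beta,\gamma$, then there is exactly one other, and that one has a counterclockwise face $ACB$ with angles
$\frac{\pi}{p},\gamma,\beta$.
\end{prop}

\begin{proof}
By a \emph{shortest path} we mean a path of minimal length in $Y$ from $O$ to a given $M_n$. These exist by compactness. A shortest path is a
simple geodesic with no cone point in its interior, since at such a point it would make an angle less than $\pi$ and could be shortened.

\emph{Existence.} Choose any shortest path to each $M_n$. Suppose that two of them meet at a point $P\neq O$, which must be interior to both.
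Following the first up to $P$ and the second from $P$ on gives a shortest path again, so there is no corner at $P$. Then the two paths continue
together and end at the same cone point, which is absurd. Thus the three paths form a tripod. In its triangle $ABC$, the median $AM$ projects to
a path with the same ends as the leg $BM$. Hence $|AM|\geq|BM|$, and $\alpha\leq\frac{\pi}{p}$ by (\ref{e2}). The same holds for $\beta$ and
$\gamma$, so the tiling is balanced.

\emph{Uniqueness.} Now take any balanced tiling, and cut $Y$ along its tripod to get a triangle $ABC$. A shortest path which starts along a leg
is that leg. Any other one enters the triangle at a vertex, say $A$, and runs straight to a point $P$ of the opposite side, say in the half $BM$.
Since $B$ also lies over $O$, minimality gives $|AP|\leq|BP|$. Using (\ref{e2}) for the first step,
\begin{equation}\label{e3}
|BM|\leq|AM|\leq|AP|+|PM|\leq|BP|+|PM|=|BM|.
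\end{equation}
Equality holds throughout, so $\alpha=\frac{\pi}{p}$ and $P=M$. The path has reached a cone point and ends there. It is the median $AM$, which
in this case is exactly as long as the leg $BM$.

So the shortest paths are precisely the three legs and the median from an angle equal to $\frac{\pi}{p}$, if there is one. Together with the
first part, this shows that balanced tilings correspond to choices of one shortest path to each $M_n$. At most one angle equals
$\frac{\pi}{p}$, so there are two choices if there is such an angle, and one otherwise.

Finally, let $\alpha=\frac{\pi}{p}$. The faces $ABC$ and $DCB$ form a quadrilateral $ABDC$ whose vertices are equidistant from $M$. The second
tiling divides it along the diagonal $AD$ instead of $BC$. The new face $BDA$ has angle $\beta+\gamma=\frac{\pi}{p}$ at $B$. Its angles at $D$
and $A$ are $\gamma$ and $\beta$, because $MBD$ and $MBA$ are isosceles. The involution $(AB)(CD)$ of $V$ takes this face to the face $ACB$ of
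the statement.
\end{proof}

Among the triples of angles read counterclockwise around faces of balanced tilings of $X$, let $(\alpha,\beta,\gamma)$ be the largest in
lexicographic order. Then $\Delta(\alpha,\beta,\gamma)$ is the \emph{canonical tiling}. If $\frac{\pi}{p}$ occurs, this rule gives
$\alpha=\frac{\pi}{p}$ and $\beta\geq\gamma$, which is the convention of \cite{U}. Otherwise it only decides which angle is named first, and
another decision would just rename the subindices below. The tiling is \emph{equilateral} if $\alpha=\beta=\gamma$, and \emph{square} if
$\alpha=\frac{\pi}{p}$ and $\beta=\gamma$.

\section{frames and the main theorem}\label{s4}

A \emph{frame} is a balanced tiling of $X$ together with an ordering $Q_1Q_2Q_3Q_4$ of the cone points such that $Q_1Q_2Q_3$ is a
counterclockwise face. Its \emph{angles} are those of this face, in order, and its \emph{pair} is $(m_{Q_2}/m_{Q_1},\,m_{Q_3}/m_{Q_1})$. A frame
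is \emph{canonical} if its angles are the triple $(\alpha,\beta,\gamma)$ of the canonical tiling.

Choose a canonical frame $ABCD$ and let $(i,j)$ be its pair. The weights of $A,B,C,D$ are then proportional to $1,i,j,k$, where $k=-(1+i+j)$.
The twelve frames of this tiling are obtained from (\ref{e1}) by rotating each face. We list them with their pairs.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc}
\text{row}&\text{angles}&\multicolumn{4}{c}{\text{frames and pairs}}\\ \hline
1&\alpha,\beta,\gamma&ABCD&BADC&CDAB&DCBA\\
 & &(i,j)&(1/i,k/i)&(k/j,1/j)&(j/k,i/k)\\ \hline
2&\beta,\gamma,\alpha&BCAD&ADBC&DACB&CBDA\\
 & &(j/i,1/i)&(k,i)&(1/k,j/k)&(i/j,k/j)\\ \hline
3&\gamma,\alpha,\beta&CABD&DBAC&ACDB&BDCA\\
 & &(1/j,i/j)&(i/k,1/k)&(j,k)&(k/i,j/i)
\end{array}
$$
Let $\Lambda^p_{(i,j)}$ be the set of these pairs, each carrying the number of its row as a subindex. Following \cite{U}, we attach to $S$ the
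set
$$
\Lambda(S)=\begin{cases}
\Lambda^p_{(i,j)}\text{ without subindices}&\text{if the tiling is equilateral,}\\[2pt]
\Lambda^p_{(i,j)}\cup\Lambda^p_{(j,i)}&\text{if the tiling is square,}\\[2pt]
\Lambda^p_{(i,j)}&\text{otherwise.}
\end{cases}
$$

\begin{obs}
In \cite{U} the pair $(i,j)$ is defined by the edge identifications of the polygon $[AD]$ made of $p$ hexagons
$\mathrm{H}(\alpha,\beta,\gamma)$ around $A$. These identifications are $x^iy^{-1}$, $x^jz^{-1}$ and their conjugates by powers of $x$, where
$x,y,z$ are the rotations of $\Delta$ by $\frac{2\pi}{p}$ about $A,B,C$. As $x,y,z$ induce $T^{m_A},T^{m_B},T^{m_C}$ on $S$, this means
$im_A=m_B$ and $jm_A=m_C$. So the two definitions agree. In general the frame $Q_1Q_2Q_3Q_4$ corresponds to the special domain $[Q_1Q_4]$, and
the table is the list in \cite[Prop.~6.1]{U}.
\end{obs}

\begin{teo}[Urz\'ua]\label{t1}
Let $p$ be an odd prime. The canonical tiling and the set $\Lambda(S)$ of a surface $S\in\gimel_p$ do not depend on the choice of $T$ or of the
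canonical frame. Two surfaces $S,S'\in\gimel_p$ are isomorphic if and only if their canonical tilings are equal and $\Lambda(S)=\Lambda(S')$.
\end{teo}

\begin{proof}
We first find all the canonical frames of $X$. In the tiling of $ABCD$ they are those of row 1, unless the tiling is equilateral, when they are
all twelve. By Prop.~\ref{p3}, a second balanced tiling exists only if $\alpha=\frac{\pi}{p}$. Its frames with first angle $\frac{\pi}{p}$ are
$ACBD$, whose pair is $(j,i)$, and the images of $ACBD$ under $V$. Their angles are $\frac{\pi}{p},\gamma,\beta$, so they are canonical exactly
in the square case.

Hence in every case $\Lambda(S)$ consists of the pairs of
$$Q_1Q_2Q_3Q_4,\qquad Q_2Q_3Q_1Q_4,\qquad Q_3Q_1Q_2Q_4,$$
with subindices $1,2,3$ respectively, where $Q_1Q_2Q_3Q_4$ runs through \emph{all} canonical frames. (In the equilateral case each pair gets all
three subindices, which amounts to omitting them.) So $\Lambda(S)$, like the canonical tiling, depends only on the oriented metric sphere $X$ and
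the ratios of its weights. By Prop.~\ref{p1}, isomorphic surfaces have the same invariants, whichever $T$ and $T'$ are used.

Conversely, suppose that the invariants agree, and let $(i',j')$ be the pair of a canonical frame of $X'$. Then $(i',j')_1\in\Lambda(S)$, so $X$
also has a canonical frame with pair $(i',j')$. The two frames have the same angles, so they identify $X$ and $X'$ with the same tetrahedron
(\ref{e1}). They have the same pair, so the resulting isometry $X\to X'$ preserves the ratios of the weights. By Prop.~\ref{p1}, $S\simeq S'$.
\end{proof}

\section{counting the surfaces}\label{s5}

The same description gives the three counts in \cite[section 7]{U} at once.

\begin{prop}\label{p4}
Up to isomorphism, the number of surfaces in $\gimel_p$ with a given canonical tiling is:
\begin{itemize}
\item[-] for the equilateral tiling, $\frac{p^2+11}{12}$ if $p>3$, and $1$ if $p=3$;
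\item[-] for the square tiling, $\frac{p^2+2p+5}{8}$ if $p\equiv1\pmod4$, and $\frac{p^2+2p+1}{8}$ if $p\equiv3\pmod4$;
\item[-] for any other tiling, $\frac{p^2+3}{4}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of quadruples of nonzero residues with sum zero, up to a common factor. It has $p^2-3p+3$ elements. Each of them defines
a cyclic covering of the given tetrahedron. The lifted metric has no cone points, so it is the hyperbolic metric of the covering. Thus the
covering is a member of $\gimel_p$ with the given canonical tiling. By the proof of Thm.~\ref{t1}, the isomorphism classes are the orbits on
$\Sigma$ of the alternating group, of the dihedral group $\langle V,(BC)\rangle$, and of $V$, respectively. With the coordinates suitably
ordered, the fixed points of the nontrivial permutations are as follows.
\begin{itemize}
\item[-] Double transposition: $[1:1:-1:-1]$ and the points $[1:-1:c:-c]$, $p$ in all.
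\item[-] Transposition: the $p-2$ points $[1:c:c:-1-2c]$.
\item[-] $3$-cycle: the point $[1:1:1:-3]$ if $p>3$, and none if $p=3$.
\item[-] $4$-cycle: the points $[1:c:c^2:c^3]$ with $c^4=1$ and $c\neq1$. There are three if $p\equiv1\pmod4$, and one otherwise.
\end{itemize}
So the elements of $V$ have $p^2+3$ fixed points in total. The alternating group has eight $3$-cycles in addition, and the dihedral group has two
transpositions and two $4$-cycles. Burnside's lemma gives the stated numbers.
\end{proof}

\end{document}
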